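\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Percolating forests and stackable HNN extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification}. 20F65; 20E06, 20F10}

\begin{abstract}
A group is stackable if the edges of one of its Cayley graphs can be
pushed into a maximal tree by steps of bounded length. We show that this
holds exactly when some forest generates every edge of the graph by
repeatedly completing short cycles. We use this to give a short proof of
the theorem of Hermiller and Mart\'inez-P\'erez that HNN extensions over
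finitely generated subgroups preserve stackability. The proof needs no
van Kampen diagrams, no normal forms, and no change of generating set
for the base group.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Stackability is a property of Cayley graphs, defined by Brittenham and
Hermiller~\cite{bh}, that is shared by almost convex groups and groups
with finite complete rewriting systems. Stackable groups are finitely
presented, and an effective form of the property solves the word
problem~\cite{bh,bhh}. Hermiller and Mart\'inez-P\'erez~\cite{hm} proved
that the class is closed under HNN extensions over finitely generated
subgroups, and deduced that it contains a group with unsolvable word
problem. Brittenham, Hermiller and Susse~\cite{bhs} later treated graphs
of groups, under the stronger hypothesis that the stackable structures
of the vertex groups respect the edge groups. Gray and Linton~\cite{gl}
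have a combination theorem for finite complete rewriting systems, also
under a compatibility hypothesis. In this paper we give a simpler proof
of the theorem of Hermiller and Mart\'inez-P\'erez.

We first recall the definitions. Let $\Gamma=\Gamma(G,X)$ be the Cayley
graph of a group $G$ over a finite inverse-closed generating set $X$, and
let $T$ be a maximal tree in $\Gamma$. A {\em flow function} for $T$
assigns a directed path $\Phi(e)$ to each directed edge $e$, subject to
three conditions.
\begin{itemize}
\item[(F1)] The path $\Phi(e)$ starts and ends where $e$ does.
\item[(F2d)] If $e$ lies in $T$, then $\Phi(e)=e$.
\item[(F2r)] No infinite sequence $f_1,f_2,\dots$ of directed edges
outside $T$ has $f_{i+1}$ on the path $\Phi(f_i)$ for all $i$.
\end{itemize}
Condition (F2r) is phrased in~\cite{hm} in the equivalent form that the
relation ``lies on the image of'' generates a well-founded strict partial
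ordering of the directed edges outside $T$. We say that $\Phi$ has
{\em bound} $k$ if no path $\Phi(e)$ is longer than $k$.

\begin{definition}\cite{bh,bhh}
The group $G$ is {\em stackable} over $X$ if some maximal tree $T$ in
$\Gamma$ has a flow function $\Phi$ with a finite bound. It is
{\em algorithmically stackable} over $X$ if, in addition, one can decide
which words label non-backtracking paths in $T$ starting at the identity,
and can compute from such a word $w$ and a letter $x\in X$ the label of
the image under $\Phi$ of the edge from $w$ to $wx$. We omit ``over $X$''
when the property holds for some $X$.
\end{definition}

Section~\ref{sec:notation} fixes notation. In Section~\ref{sec:perc} we
show that $G$ is stackable over $X$ if and only if some forest in
$\Gamma$ {\em percolates}: for some $k$, every edge is reached from the
forest by repeatedly adjoining edges whose endpoints are already joined
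by a path of length at most $k$. In Section~\ref{sec:hnn} we apply this
criterion to prove the main result, which is \cite[Theorem~4.4]{hm} with
the generating set specified.

\smallskip

\noindent{\bf Theorem~\ref{thm:HNN}.}
{\em Suppose that $H$ is stackable over $Y$ and that $\psi:A\to B$ is an
isomorphism between finitely generated subgroups of $H$. Then the HNN
extension $G=H\ast_\psi$, with stable letter $s$, is stackable over
$Y\cup\{s^{\pm1}\}$.}

\smallskip

The proof in~\cite{hm} first characterizes stackability by the existence
of recursively structured van Kampen diagrams. It then enlarges $Y$,
passes to Britton normal forms for $G$, and glues diagrams together by
induction on the length of shortlex normal forms in $A$ and $B$. We keep
two things from that proof: the shape of its tree, and the use of the
relation $sas^{-1}=\psi(a)$ to pass from one $s$-edge to another. The
percolation criterion makes the rest unnecessary. What remains is to
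check that a certain set of edges has no cycle, which is a parity count,
and that it percolates, which takes one application of that relation for
each generator of $A$. The only outside result used is that $H$ embeds
in $G$.

The argument is effective, and we end by recovering
\cite[Corollary~4.7]{hm}.

\smallskip

\noindent{\bf Corollary~\ref{cor:alg}.}
{\em In Theorem~\ref{thm:HNN}, if $H$ is algorithmically stackable and
membership in $A$ and in $B$ is decidable, then $G$ is algorithmically
stackable.}

\smallskip

\noindent The results of~\cite{hm} on autostackable and metabelian groups
are not considered here.

Our criterion uses a variant of weak saturation, or graph bootstrap
percolation, which goes back to Bollob\'as~\cite{bol}; see also
\cite{bbm}. Spanning trees that generate a finite graph by completing
triangles, and their relation to simple connectivity, are studied by
Cohen Antonir, Peled, Shapira, Tyomkyn and Zhukovskii~\cite{cpstz}. We
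have not seen this process applied to stackability before. The parity
count is a form of the standard observation behind $s$-corridors and the
Bass--Serre tree~\cite{serre}.

\section{Notation and background}\label{sec:notation}

The graph $\Gamma(G,X)$ has vertex set $G$ and a directed edge $e_{g,x}$
from $g$ to $gx$, labeled $x$, for all $g\in G$ and $x\in X$. The directed
edges $e_{g,x}$ and $e_{gx,x^{-1}}$ are the two orientations of one
{\em edge}. A directed edge or path {\em lies in} a set $D$ of edges if
its underlying edges belong to $D$. A {\em forest} is a set of edges
containing no cycle. Since $\Gamma(G,X)$ is connected, every forest
extends to a maximal tree.

Given an isomorphism $\psi:A\to B$ between subgroups of a group $H$, the
{\em HNN extension} is
$$
H\ast_\psi=\langle H,s\mid sas^{-1}=\psi(a)\text{ for all }a\in A\rangle .
$$
By the theorem of Higman, Neumann and Neumann~\cite{hnn}, the natural map
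$H\to H\ast_\psi$ is injective, and we regard $H$ as a subgroup.

\section{The percolation property}\label{sec:perc}

\begin{definition}
Let $k\ge1$. A set $D$ of edges of a graph is {\em $k$-closed} if it
contains every edge whose endpoints are joined by a path of length at
most $k$ lying in $D$. A set $F$ of edges {\em $k$-percolates} if the only
$k$-closed set containing $F$ is the set of all edges.
\end{definition}

A $(k+1)$-closed set is $k$-closed, so a set that $k$-percolates still
does so when $k$ is increased.

\begin{proposition}\label{prop:perc}
A group $G$ is stackable over $X$ if and only if, for some $k$, some
forest in $\Gamma(G,X)$ $k$-percolates.
\end{proposition}

\begin{proof}
Let $\Phi$ be a flow function for $T$ with bound $k\ge 1$, and let
$D\supseteq T$ be $k$-closed. If a directed edge $e$ lies outside $D$,
then so does some directed edge of $\Phi(e)$. Repeating this would give a
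sequence forbidden by (F2r). Hence $D$ contains every edge, and $T$
$k$-percolates.

Conversely, extend a $k$-percolating forest to a maximal tree $T$. Put
$D_0:=T$, and let $D_{n+1}\supseteq D_n$ be the set of edges whose
endpoints are joined by a path of length at most $k$ in $D_n$. The union
of the $D_n$ is $k$-closed, so it contains every edge. For a directed edge
$e$, let $\nu(e)$ be the least $n$ such that $e$ lies in $D_n$. If
$\nu(e)=0$, put $\Phi(e):=e$. Otherwise let $\Phi(e)$ be a path of length
at most $k$ in $D_{\nu(e)-1}$ from the initial to the terminal vertex of
$e$. Then (F1) and (F2d) hold. So does (F2r), since $\nu$ would strictly
decrease along a forbidden sequence.
\end{proof}

\section{Stackability of HNN extensions}\label{sec:hnn}

In this section $H$ has a finite inverse-closed generating set $Y$, the
map $\psi:A\to B$ is an isomorphism between subgroups of $H$, and $\Gamma$
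is the Cayley graph of $G=H\ast_\psi$ over $X:=Y\cup\{s^{\pm1}\}$.

\begin{notation}\label{not:walls}
Since $H$ embeds in $G$, the edges of $\Gamma$ labeled by $Y$ form
disjoint translates of $\Gamma(H,Y)$, one for each coset $gH$. We call
these the {\em sheets}. The other edges are the {\em $s$-edges}; we write
$e_g$ for the one underlying $e_{g,s}$. The $s$-edges are partitioned into
the {\em walls} $\{e_{gb}\mid b\in B\}$, one for each coset $gB$.

For each $a\in A$ fix words $u_a$ and $v_a$ over $Y$ representing $a$ and
$\psi(a)$. Then $G$ is presented over $X$ by the relators of $H$ together
with the words $r_a:=su_as^{-1}v_a^{-1}$. The closed path labeled $r_a$
starting at $g$ is the boundary of the following rectangle, whose
horizontal sides lie in sheets and whose vertical sides lie in the same
wall.
\begin{equation}\label{eq:rect}
\begin{CD}
gs @>{u_a}>> g\psi(a)s\\
@A{e_g}AA @AA{e_{g\psi(a)}}A\\
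g @>>{v_a}> g\psi(a)
\end{CD}
\end{equation}
\end{notation}

\begin{lemma}\label{lem:parity}
A closed path in $\Gamma$ traverses the edges of any given wall an even
number of times in total.
\end{lemma}

\begin{proof}
For a path labeled by a defining relator or its inverse, the count is $0$
or $2$, by~\eqref{eq:rect}. Conjugating the label adds a path that is
traversed once in each direction, and inserting or deleting a subword
$xx^{-1}$ changes the count by $0$ or $2$. The label of any closed path is
freely equal to a product of conjugates of defining relators and their
inverses, so its count is even.
\end{proof}

\begin{theorem}\label{thm:HNN}
Suppose that $H$ is stackable over $Y$ and that $\psi:A\to B$ is an
isomorphism between finitely generated subgroups of $H$. Then the HNN
extension $G=H\ast_\psi$, with stable letter $s$, is stackable over
$Y\cup\{s^{\pm1}\}$.
\end{theorem}

\begin{proof}
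By Proposition~\ref{prop:perc}, some forest $F_H$ in $\Gamma(H,Y)$
$k$-percolates. Let $Z$ be a finite inverse-closed generating set for $A$,
and increase $k$ so that $r_a$ has length at most $k$ for all $a\in Z$.
Let $F$ consist of one translate of $F_H$ in each sheet and one edge from
each wall, all chosen arbitrarily. By Proposition~\ref{prop:perc} it
suffices to prove the following two statements.

\smallskip

\noindent{\em The set $F$ is a forest.}
A cycle in $F$ traverses each wall at most once, and so by
Lemma~\ref{lem:parity} it has no $s$-edges. It therefore lies in a single
translate of $F_H$, which is impossible.

\smallskip

\noindent{\em The set $F$ $k$-percolates.}
Let $D\supseteq F$ be $k$-closed. The part of $D$ in any sheet is
$k$-closed in that sheet and contains a translate of $F_H$, so $D$
contains every sheet. If $e_g\in D$ and $a\in Z$, then three sides of the
rectangle~\eqref{eq:rect} lie in $D$, and hence so does the fourth side
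$e_{g\psi(a)}$. As $\psi(Z)$ is inverse-closed and generates $B$, it
follows that $D$ contains every wall that it meets. Since $F$ meets every
wall, $D$ contains all edges of $\Gamma$.
\end{proof}

\begin{remark}\label{rmk:tree}
The edges whose endpoints are joined by a path in $F$ form a $k$-closed
set containing $F$, and so include every edge. Thus $F$ is itself a
maximal tree. The tree of Britton normal forms used in~\cite{hm} arises
from one particular choice of the translates and the wall edges.
\end{remark}

\begin{remark}
Finite generation of $A$ is necessary, for a well-known reason that can
also be read from Lemma~\ref{lem:parity}. If $G$ is stackable then it is
finitely presented~\cite[Proposition~3.1]{bh}, so only finitely many of
the relators $r_a$ are needed. Then $G$ is also the HNN extension for the
restriction of $\psi$ to a finitely generated subgroup $A_0\le A$. For
any $a\in A$, the lemma applied to this extension puts the two vertical
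sides of~\eqref{eq:rect} in the same wall for $\psi(A_0)$. Hence $A=A_0$.
\end{remark}

For the algorithmic version we also need Britton's
Lemma~\cite[Section~IV.2]{ls}: a word over $X$ that involves $s^{\pm1}$
and represents an element of $H$ has a subword $sus^{-1}$ or $s^{-1}vs$,
where $u$ and $v$ are words over $Y$ representing elements of $A$ and $B$,
respectively.

\begin{corollary}\label{cor:alg}
In Theorem~\ref{thm:HNN}, if $H$ is algorithmically stackable and
membership in $A$ and in $B$ is decidable, then $G$ is algorithmically
stackable.
\end{corollary}

\begin{proof}
Take $Y$ and $F_H$ to be the generating set and tree of an algorithmically
stackable structure. The word problem in $H$ is solvable~\cite{bh,bhh},
and membership in $F_H$ is decidable, since its edges are exactly those
fixed by the flow function. We can detect the subwords in Britton's Lemma
and replace them by words over $Y$, evaluating $\psi^{\pm1}$ by a search
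through words over $Z$. Hence we can decide whether a word over $X$
represents an element of $H$, and if so rewrite it over $Y$. It follows
that the word problem in $G$ is solvable, and that the shortlex least
representative of a coset of $H$ or of $B$ is computable.

Use these representatives $g$ to choose the translates $gF_H$ and the
edges $e_g$ that make up $F$. Then $F$ is a maximal tree by
Remark~\ref{rmk:tree}, and membership in it is decidable. Apply the proof
of Proposition~\ref{prop:perc} with $T=F$. Only finitely many paths of
length at most $k$ leave a vertex, so the sets $D_n$ are decidable
uniformly in $n$, and $\nu$ is computable. Taking for $\Phi(e)$ the
permitted path with shortlex least label gives a computable flow function.
\end{proof}

\end{document}
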